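\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand\F{\mathbb{F}_2}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\conn{\mathrm{conn}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\im}{im}

\title{Connected Floer homology and partial traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 57K31, 57R58}
\keywords{Involutive Heegaard Floer homology, local equivalence, homology cobordism, knot concordance}

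\begin{document}

\begin{abstract}
We prove that the signed number of bars of any given length in connected Floer homology is additive under connected sum, modulo the characteristic of the coefficient field. For homology spheres, the number of summands $\F[U]/U^k$ in connected Heegaard Floer homology therefore gives a homomorphism from the homology cobordism group to $\Z/2$. For knots, we obtain a two-parameter family of integer-valued concordance homomorphisms whose first moment is $-\Upsilon$, together with mod $2$ analogues for the full involutive knot Floer complex. The proof uses no classification of local equivalence classes. We show that the new homomorphisms are independent of $\Upsilon$ and of the homomorphisms of Dai, Hom, Stoffregen and Truong.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Involutive Heegaard Floer theory \cite{HM} equips the Floer complex of a homology sphere $Y$ with a homotopy involution $\iota$. The local equivalence class of this pair defines a homomorphism from the homology cobordism group $\Theta^3_\Z$ to an algebraically defined group $\mathfrak I$ \cite{HMZ}. In the same way, the knot Floer complex over $\F[U,V]$ and its symmetry $\iota_K$ define a homomorphism from the smooth concordance group $\mathcal C$ to a group $\mathfrak I_K$ \cite{Zem}. Kang \cite{Kang} showed that, after setting $UV=0$, local equivalence of knots can be read off from bordered Floer homology and is respected by satellite operations.

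To draw conclusions about the structure of $\Theta^3_\Z$ and $\mathcal C$, one needs homomorphisms out of these groups. The known ones come from two sources. The invariants $d$, $\tau$ and $\Upsilon$ \cite{OSd,OSS} record the degree of a non-torsion class, and they ignore the involution. The invariants $\phi_n$ and $\varphi_n$ of Dai, Hom, Stoffregen and Truong \cite{DHST1,DHST2} count torsion classes. They are defined by passing to a coarser theory in which all local equivalence classes can be listed, and their additivity is proved using that list; see also \cite{DHST3,Ros}. No such list is available for $\mathfrak I$ or $\mathfrak I_K$.

On the other hand, every local equivalence class has a smallest representative, called its \emph{connected complex}. This notion is due to Stoffregen \cite{Sto} in Seiberg--Witten theory and to Hendricks, Hom and Lidman \cite{HHL} in Heegaard Floer theory; for knots, see \cite{Hom,HH}. The torsion in the homology of the connected complex of $Y$ is a finite $\F[U]$-module $HF_\conn(Y)$. Its behavior under connected sum has been computed for certain surgeries on L-space knots \cite{HHL} and for Seifert spaces \cite{Dai}. The difficulty in general is that a tensor product of connected complexes is rarely connected, and one does not know which summands will split off. Our first theorem shows that the parity of each multiplicity is nevertheless determined.

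\begin{thm}\label{thm:main1}
Given a homology sphere $Y$ and $k\ge1$, let $n_k(Y)$ be the number of cyclic summands of $HF_\conn(Y)$ which are isomorphic to $\F[U]/U^k$, up to a grading shift. Then
\[
n_k(Y\sharp Y')\equiv n_k(Y)+n_k(Y')\pmod 2
\]
for all homology spheres $Y$ and $Y'$. In particular, $\dim HF_\conn \bmod 2$ is a homomorphism on $\Theta^3_\Z$. If some $n_k(Y)$ is odd, then $[Y]$ is not divisible by two, and its order is infinite or divisible by four.
\end{thm}

For knots, local equivalence is interesting even without the involution, so we may work over any field $\kk$. Given $t\in(0,2)$, substitute $U=v^{2-t}$ and $V=v^t$ in the connected complex of $K$, as in the construction of $\Upsilon$. The result splits into one free generator and a number of \emph{bars} $\partial x=v^\ell y$. We call $\ell$ the \emph{length} of the bar, and call the bar \emph{even} or \emph{odd} according to the Maslov grading of $y$. For $\ell>0$, put
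\[
\chi^\kk_{t,\ell}(K)=\#\{\text{even bars of length }\ell\}-\#\{\text{odd bars of length }\ell\}.
\]

\begin{thm}\label{thm:main2}
Let $t\in(0,2)$ and $\ell>0$.
\begin{enumerate}
\item The invariant $\chi^\kk_{t,\ell}$ is additive under connected sum modulo the characteristic of $\kk$. In particular, $\chi^\Q_{t,\ell}:\mathcal C\to\Z$ is a homomorphism.
\item The Upsilon invariant with coefficients in $\kk$ is given by $\Upsilon_K(t)=-\sum_\ell \ell\,\chi^\kk_{t,\ell}(K)$.
\item The number of bars of length $\ell$ in the connected complex of an $\iota_K$-complex, under the same substitution, defines a homomorphism $\mathfrak I_K\to\Z/2$.
\end{enumerate}
\end{thm}

The method applies to the involution as well as to the differential. Let $r_k(Y)$ be the rank of $1+\iota$ on the $k$th page of the $U$-Bockstein spectral sequence of the connected complex of $Y$. Write $\Theta_{SF}$ for the subgroup generated by Seifert homology spheres, and $\hat h$ for the homomorphism from $\Theta^3_\Z$ to the almost local equivalence group of \cite{DHST1}, through which every $\phi_n$ factors.

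\begin{thm}\label{thm:main3}
Each $r_k \bmod 2$ is a homomorphism on $\Theta^3_\Z$. The homomorphism
\[
(s_k)_{k\geq 1}:\Theta^3_\Z\to\bigoplus_{k\ge1}\Z/2,\qquad s_k=r_k+\sum_{j\ge k}n_j \bmod 2,
\]
vanishes on $\Theta_{SF}$, and its restriction to $\ker\hat h$ has infinite image.
\end{thm}

The homomorphisms for knots are also far from being determined by the earlier ones.

\begin{thm}\label{thm:main4}
There is a direct summand $\Z^\infty\subset\mathcal C$ on which $\Upsilon$ and all $\varphi_n$ vanish, and on which a countable family of the homomorphisms $\chi^\Q_{t,\ell}$ restricts to a split injection into a free abelian group.
\end{thm}

The additivity statements rest on two observations. Let $C$ and $C'$ be connected complexes, and let $e$ be the projection onto a summand of $C\otimes C'$ which becomes acyclic after localization. First, both partial traces of $e$ are nilpotent. This is an adaptation of the trace argument of Benson and Carlson \cite{BC} in modular representation theory. Second, the trace of $e$ on the bars of a fixed length obeys a Leibniz rule, which expresses it through the two partial traces. Together, these show that the discarded summands contribute nothing.

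\begin{rem}
We do not determine the structure of $\mathfrak I$ or $\mathfrak I_K$, and we do not decide whether they have odd torsion. Since the argument computes traces in the ground field, it also leaves open whether the signed counts of bars are additive over $\Z$ in the involutive setting.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:background} reviews local equivalence and describes connected complexes in terms of idempotents. Section~\ref{sec:traces} establishes the Leibniz rule. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{sec:sums}. Section~\ref{sec:examples} contains the computations which give Theorems~\ref{thm:main3} and~\ref{thm:main4}.

\section{Local equivalence for knots and 3-manifolds}\label{sec:background}

We work with three kinds of complexes. Each is a finitely generated free graded complex over a polynomial ring $R$. We write $\sim$ for chain homotopy.

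\subsection{$\iota$-complexes}
Here $R=\F[U]$ with $\deg U=-2$. An \emph{$\iota$-complex} is a $\Z$-graded complex $C$ such that $U^{-1}H_*(C)\cong\F[U^{\pm1}]$ is supported in even degrees, together with a grading-preserving chain map $\iota$ satisfying $\iota^2\sim1$. A \emph{morphism} is a grading-preserving chain map which commutes with the involutions up to homotopy. It is \emph{local} if it induces an isomorphism on localized homology. Two complexes are \emph{locally equivalent} if there are local morphisms in both directions.

The local equivalence classes form a group $\mathfrak I$, with product $(C\otimes C',\iota\otimes\iota')$ and with inverse given by the dual complex. By \cite{HMZ}, the assignment $Y\mapsto(CF^-(Y),\iota)$, normalized so that the generator for $S^3$ has degree $0$, is a homomorphism $\Theta^3_\Z\to\mathfrak I$.

\subsection{Knot complexes and $\iota_K$-complexes}
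Now let $R=\kk[U,V]$, where $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$. A \emph{knot complex} has a bigrading $(\mathrm{gr}_U,\mathrm{gr}_V)$ with $\mathrm{gr}_U\equiv\mathrm{gr}_V \pmod 2$ and a differential of bidegree $(-1,-1)$. We require $(UV)^{-1}H_*(C)$ to be free of rank one, on a generator of bidegree $(0,0)$. Morphisms are grading-preserving chain maps, and local equivalence is defined as before.

The knot Floer complex $CFK(K;\kk)$ of a knot in $S^3$ is a knot complex. Setting $U=1$ or $V=1$ in it gives a complex computing $HF^-(S^3)$. Connected sums correspond to tensor products, and mirrors to duals \cite{OSk}. Concordant knots have locally equivalent complexes \cite{Hom}, and the proof works over any field. Indeed, if $K'\sharp-K$ is slice, then the large surgery formula \cite{OSk} and the invariance of $d$ under rational homology cobordism \cite{OSd} give a non-torsion cycle of bidegree $(0,0)$ in $CFK(K';\kk)\otimes CFK(K;\kk)^\vee$. Such a cycle is a local morphism.

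When $\kk=\F$, let $\Phi$ and $\Psi$ be the derivatives of the matrix of $\partial$ with respect to $U$ and $V$. These chain maps satisfy $\Phi^2\sim0$ and $\Psi^2\sim0$, and they commute up to homotopy with every $R$-linear chain map \cite{Zem}. An \emph{$\iota_K$-complex} is a knot complex with a homotopy equivalence $\iota$ which exchanges $U$ with $V$ and $\mathrm{gr}_U$ with $\mathrm{gr}_V$, and satisfies $\iota^2\sim1+\Phi\Psi$. Morphisms must commute with $\iota$ up to homotopy. The product of two $\iota_K$-complexes is
\[
\bigl(C\otimes C',\ \Omega\circ(\iota\otimes\iota')\bigr),\qquad \Omega=1+\Phi\otimes\Psi .
\]
By \cite{Zem}, this makes the local equivalence classes into a group $\mathfrak I_K$, which receives a homomorphism from $\mathcal C$.

\subsection{Connected complexes}
Let $C$ be a complex of any of the three kinds, with $\kk=\F$ in the involutive cases. Each homogeneous element $x$ has a parity $|x|\in\Z/2$. We write $\str$ for the supertrace, that is, the trace on the even part minus the trace on the odd part.

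Let $A(C)$ be the algebra of homotopy classes of morphisms $C\to C$. It is finite-dimensional over $\kk$. Every $f\in A(C)$ acts on the localized homology by a scalar $\lambda(f)\in\kk$. The map $\lambda:A(C)\to\kk$ is an algebra homomorphism, and $f$ is local exactly when $\lambda(f)\ne0$. The Hopf trace formula over the fraction field of $R$ gives
\begin{equation}\label{eq:lambda}
\lambda(f)=\str(f).
\end{equation}

\begin{defn}
A \emph{connected projector} of $C$ is a primitive idempotent $p\in A(C)$ with $\lambda(p)=1$.
\end{defn}

Any idempotent with $\lambda=1$ is a sum of orthogonal primitive idempotents, exactly one of which has $\lambda=1$. In particular, connected projectors exist. If $p$ is one, then $pA(C)p$ is a finite-dimensional algebra without nontrivial idempotents, hence a local algebra. Therefore
\begin{equation}\label{eq:fitting}
f\in pA(C)p\ \text{ is a unit of $pA(C)p$ if }\lambda(f)\ne0,\text{ and is nilpotent if }\lambda(f)=0.
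\end{equation}
Idempotents lift along surjections of finite-dimensional algebras. So $p$ is represented by an idempotent chain map, whose image is a free direct summand $C_\conn$ of $C$.

\begin{lem}\label{lem:conn}
Let $C$ and $C'$ be locally equivalent, with connected projectors $p$ and $p'$. Then there is a morphism $u\sim p'up$ from $C$ to $C'$ which induces a homotopy equivalence $C_\conn\to C'_\conn$.
\end{lem}
\begin{proof}
Choose local morphisms $f:C\to C'$ and $g:C'\to C$, and put $u=p'fp$ and $w=pgp'$. Both $wu\in pA(C)p$ and $uw\in p'A(C')p'$ are local, so they are units by \eqref{eq:fitting}.
\end{proof}

We call $C_\conn$ the \emph{connected complex} of $C$. For $\iota$-complexes it agrees with the one in \cite[Section 3]{HHL}. Indeed, the complex defined there is locally equivalent to $C$ and all its self-local equivalences are isomorphisms, so its identity map is a connected projector. Thus $HF_\conn(Y)$ is the torsion submodule of $H_*(CF^-(Y)_\conn)$, up to a grading shift.

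\section{Barcodes and partial traces}\label{sec:traces}

Let $C$ and $C'$ be finitely generated free $\Z/2$-graded complexes over a commutative ring, with homogeneous bases $\{x_i\}$ and $\{x'_j\}$. Given an even endomorphism
\[
e(x_i\otimes x'_j)=\sum_{k,l} e^{kl}_{ij}\,x_k\otimes x'_l
\]
of $C\otimes C'$, its \emph{partial traces} are the endomorphisms of $C$ and $C'$ given by
\[
\tr_2(e)(x_i)=\sum_{j,k}(-1)^{|x'_j|}e^{kj}_{ij}\,x_k,\qquad
\tr_1(e)(x'_j)=\sum_{i,l}(-1)^{|x_i|}e^{il}_{ij}\,x'_l .
\]
The map $\tr_2(e)$ is the composition
\[
C\xrightarrow{1\otimes\text{cotrace}}C\otimes C'\otimes C'^\vee\xrightarrow{e\otimes1}C\otimes C'\otimes C'^\vee\xrightarrow{1\otimes\text{trace}}C .
\]
Hence $\tr_2$ is independent of the bases, takes chain maps to chain maps, and preserves homotopy. For even endomorphisms $a,b$ of $C$ and $c$ of $C'$, the definition gives
\begin{equation}\label{eq:rules}
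\begin{aligned}
\str(\tr_2e)&=\str(e), & \tr_2\bigl((a\otimes1)e(b\otimes1)\bigr)&=a\tr_2(e)\,b,\\
\tr_2(a\otimes c)&=\str(c)\,a, & \tr_2\bigl((1\otimes c)e\bigr)&=\tr_2\bigl(e(1\otimes c)\bigr).
\end{aligned}
\end{equation}
The analogous statements hold for $\tr_1$. In characteristic two, no parity assumptions are needed.

\begin{lem}\label{lem:equivariant}
Let $C$ and $C'$ be complexes of the same one of our three kinds, and let $e\in A(C\otimes C')$. Then $\tr_2e\in A(C)$ and $\tr_1e\in A(C')$, and $\lambda(\tr_2e)=\lambda(\tr_1e)=\lambda(e)$.
\end{lem}
\begin{proof}
The partial traces are grading-preserving chain maps, and the last assertion follows from \eqref{eq:lambda} and \eqref{eq:rules}. It remains to check that they commute with the involutions, when these are present.

Let $j$ and $j'$ be homotopy inverses of $\iota$ and $\iota'$. By \eqref{eq:rules},
\begin{equation}\label{eq:conj}
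\tr_2\bigl((\iota\otimes\iota')\,e\,(j\otimes j')\bigr)=\iota\,\tr_2\bigl(e(1\otimes j'\iota')\bigr)\,j\sim\iota\,\tr_2(e)\,j .
\end{equation}
This also holds for $\iota_K$-complexes, since exchanging $U$ and $V$ in all matrix entries commutes with $\tr_2$.

For $\iota$-complexes we have $(\iota\otimes\iota')e(j\otimes j')\sim e$, so \eqref{eq:conj} shows that $\tr_2e$ commutes with $\iota$. For $\iota_K$-complexes we have instead $(\iota\otimes\iota')e(j\otimes j')\sim\Omega e\Omega$, because $\Omega^2\sim1$. Consider the chain map $g=\tr_2(e(1\otimes\Psi))$. Then
\[
\tr_2(\Omega e\Omega)=\tr_2(e)+\Phi g+g\Phi+\Phi\tr_2\bigl(e(1\otimes\Psi^2)\bigr)\Phi\sim\tr_2(e),
\]
since $\Phi g\sim g\Phi$ and $\Psi^2\sim0$. So $\tr_2e$ again commutes with $\iota$. The argument for $\tr_1$ is the same, with $\Phi$ and $\Psi$ exchanged.
\end{proof}

We now turn to barcodes. Let $\Lambda=\kk[v^a:a\in\mathbb R_{\ge0}]$, with $v^a$ even and of degree $-a$, and let $\mm$ be the ideal generated by all $v^a$ with $a>0$. A \emph{$\Lambda$-complex} is a finitely generated free complex over $\Lambda$ with a real grading and a parity, whose differential is odd and has degree $-1$.

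An $\iota$-complex gives a $\Lambda$-complex through the substitution $U=v^2$. For $t\in[0,2]$, a knot complex or an $\iota_K$-complex $C$ gives a $\Lambda$-complex $C_t$ through
\[
U=v^{2-t},\qquad V=v^t,\qquad \mathrm{gr}_t=(1-\tfrac t2)\,\mathrm{gr}_U+\tfrac t2\,\mathrm{gr}_V .
\]
These substitutions commute with tensor products and with partial traces.

In a homogeneous basis of a $\Lambda$-complex, every entry of $\partial$ is a scalar multiple of a monomial. A nonzero entry of smallest exponent divides all the others, so it can be used to clear its row and column. By induction, every $\Lambda$-complex is a direct sum of copies of $\Lambda$ and of bars $\partial x=v^\ell y$ with $\ell\ge0$. The bars of positive length correspond to the torsion summands $\Lambda/v^\ell$ of the homology.

Fix $\ell>0$. For a $\Lambda$-complex $C$, put
\[
Z^\ell=\{x:\partial x\in v^\ell C\},\qquad B^\ell=\{y:v^ay\in\im\partial\text{ for some }a<\ell\},
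\]
and define the Bockstein page
\[
E^\ell(C)=Z^\ell/\bigl(B^\ell+(Z^\ell\cap\mm C)\bigr),\qquad d^\ell[x]=[v^{-\ell}\partial x].
\]
The differential is well defined: if $x=v^cw\in Z^\ell$ with $0<c\le\ell$, then $v^{\ell-c}(v^{-\ell}\partial x)=\partial w$. Chain maps induce chain maps of pages.

We record one property. Suppose that $f$ is a chain map with $v^af=\partial H+H\partial$ for some $a<\ell$. If $\partial x=v^\ell x'$, then $v^a(fx-v^{\ell-a}Hx')=\partial Hx$, so $fx\in B^\ell+\mm C$. Thus
\begin{equation}\label{eq:short}
v^af\sim0\text{ for some }a<\ell\quad\Longrightarrow\quad E^\ell(f)=0 .
\end{equation}
In particular, $E^\ell(f)$ depends only on the homotopy class of $f$.

Write $C=L\oplus S$, where $S$ is the sum of the bars of length less than $\ell$ and $L$ is the sum of the remaining summands. Then $v^a\cdot1_S\sim0$ for some $a<\ell$, and the differential of $L$ is divisible by $v^\ell$. Hence $E^\ell(C)=L/\mm L$. The subspace $\im d^\ell$ has one basis element $[y]$ for each bar $\partial x=v^\ell y$ of length exactly $\ell$.

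\begin{lem}\label{lem:page}
For $\Lambda$-complexes $C$ and $C'$, the map $[x]\otimes[x']\mapsto[x\otimes x']$ is an isomorphism of complexes $E^\ell(C)\otimes E^\ell(C')\to E^\ell(C\otimes C')$. Under this isomorphism, every even chain endomorphism $e$ of $C\otimes C'$ satisfies $E^\ell(\tr_ie)=\tr_iE^\ell(e)$ for $i=1,2$.
\end{lem}
\begin{proof}
If $v^ax=\partial w$ with $a<\ell$ and $x'\in Z^\ell$, then $v^{-a}\partial(w\otimes x')\equiv x\otimes x'$ modulo $\mm$. This and its mirror image show that the map is well defined.

Write $C=L\oplus S$ and $C'=L'\oplus S'$ as above. By \eqref{eq:short}, the three summands of $C\otimes C'$ which involve $S$ or $S'$ have zero page. The differential of $L\otimes L'$ is divisible by $v^\ell$, so its page is $(L/\mm L)\otimes(L'/\mm L')$. This proves the first claim. It also shows that $E^\ell(e)$ is the diagonal block of $e$ on $L\otimes L'$, reduced modulo $\mm$.

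Let $\pi$ be the projection of $C'$ onto $S'$, and write
\[
\tr_2(e)=\tr_2\bigl(e(1\otimes(1-\pi))\bigr)+\tr_2\bigl(e(1\otimes\pi)\bigr).
\]
The diagonal block of the first term on $L$ reduces modulo $\mm$ to $\tr_2E^\ell(e)$. Since $v^a\pi\sim0$ for some $a<\ell$, the second term induces zero on the page by \eqref{eq:short}. The case of $\tr_1$ is symmetric.
\end{proof}

It remains to prove a statement about vector spaces. Let $W$ be a finite-dimensional $\Z/2$-graded vector space with an odd differential $d$. In characteristic two, we also allow $W$ to be ungraded. For an even map $f$ commuting with $d$, put
\[
\beta_d(f)=\str\bigl(f|_{\im d}\bigr).
\]

\begin{lem}[Leibniz rule]\label{lem:leibniz}
\leavevmode
\begin{enumerate}
\item Let $d''$ be the tensor product differential on $(W,d)\otimes(W',d')$. If $f$ is even and commutes with $d''$, then
\[
\beta_{d''}(f)=\beta_d(\tr_2f)+\beta_{d'}(\tr_1f).
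\]
\item Let $\iota$ and $\iota'$ be involutions of finite-dimensional $\F$-vector spaces $W$ and $W'$. If $f$ commutes with $\iota\otimes\iota'$, then
\[
\beta_{1+\iota\otimes\iota'}(f)=\beta_{1+\iota}\bigl(\tr_2(f(1\otimes\iota'))\bigr)+\beta_{1+\iota'}(\tr_1f).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Decompose $W=H\oplus B\oplus\widetilde B$, where $dH=0$, $B=\im d$, and $d:\widetilde B\to B$ is an isomorphism. Let $N$ be the projection onto $B$. Then $Nd-dN=d$, and $\beta_d(f)=\str(fN)$ for every even $f$ commuting with $d$.

More generally, let $M$ be an even map with $Md-dM=d$ which vanishes on a collection of cycles spanning the homology. Then $M-N$ is a chain map which induces zero on homology. The Hopf trace formula gives $\str(f(M-N))=0$, and hence
\begin{equation}\label{eq:M}
\beta_d(f)=\str(fM).
\end{equation}
The Hopf trace formula remains valid in the ungraded case, since the two equal contributions of $\im d$ and $W/\ker d$ cancel in characteristic two.

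Choose $H'$ and $N'$ for $W'$ in the same way. For (1), take $M=N\otimes1+1\otimes N'$. It satisfies $Md''-d''M=d''$ and vanishes on $H\otimes H'$. By \eqref{eq:M} and \eqref{eq:rules},
\[
\beta_{d''}(f)=\str\bigl(\tr_2(f)N\bigr)+\str\bigl(\tr_1(f)N'\bigr)=\beta_d(\tr_2f)+\beta_{d'}(\tr_1f).
\]

For (2), use $d=1+\iota$ and $d'=1+\iota'$, and take $M=N\otimes\iota'+1\otimes N'$. Since $[N,\iota]=1+\iota$ and $[N',\iota']=1+\iota'$, we have
\[
[M,\iota\otimes\iota']=(1+\iota)\otimes1+\iota\otimes(1+\iota')=1+\iota\otimes\iota' .
\]
The summand $B\oplus\widetilde B$ is a free $\F[\Z/2]$-module, and so is its tensor product with any module. The same holds for the corresponding summand of $W'$. Hence the homology of $1+\iota\otimes\iota'$ is represented by $H\otimes H'$, on which $M$ vanishes. The two partial traces in the statement commute with $\iota$ and $\iota'$ by the computation \eqref{eq:conj}. So \eqref{eq:M} gives the formula as before.
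\end{proof}

\section{Connected Floer homology and connected sums}\label{sec:sums}

Let $C$ be a complex of one of our three kinds. Fix $\ell>0$ and, in the two-variable cases, fix $t\in(0,2)$. Let $E^\ell(C)$ denote the page of the associated $\Lambda$-complex. For $f\in A(C)$, define
\[
b_\ell(f)=\beta_{d^\ell}\bigl(E^\ell(f)\bigr)\in\kk .
\]
If $C$ is an $\iota$-complex, then $\iota$ induces a genuine involution of the page which commutes with $E^\ell(f)$. In that case we also define
\[
c_\ell(f)=\beta_{1+\iota}\bigl(E^\ell(f)\bigr)\in\F .
\]
Both functions are linear in $f$ and vanish on nilpotent elements of $A(C)$.

Let $p$ be a connected projector. Then $E^\ell(p)$ is the projection onto $E^\ell(C_\conn)$. So $b_\ell(p)$ is the image in $\kk$ of the signed number of bars of length $\ell$ in $C_\conn$, and $c_\ell(p)$ is the rank of $1+\iota$ on $E^\ell(C_\conn)$ modulo two. By Lemma~\ref{lem:conn}, these counts depend only on the local equivalence class of $C$. For a homology sphere, the $k$th page mentioned in the introduction is $E^{2k}$, so that
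\[
b_{2k}(p)\equiv n_k(Y),\qquad c_{2k}(p)\equiv r_k(Y)\pmod 2.
\]

\begin{lem}\label{lem:additive}
Let $p$, $p'$ and $q$ be connected projectors of $C$, $C'$ and $C\otimes C'$. Then $b_\ell(q)=b_\ell(p)+b_\ell(p')$. For $\iota$-complexes, we also have $c_\ell(q)=c_\ell(p)+c_\ell(p')$.
\end{lem}
\begin{proof}
Lemmas~\ref{lem:equivariant}, \ref{lem:page} and~\ref{lem:leibniz} show that every $f\in A(C\otimes C')$ satisfies
\begin{align}
b_\ell(f)&=b_\ell(\tr_2f)+b_\ell(\tr_1f),\label{eq:b}\\
c_\ell(f)&=c_\ell\bigl(\tr_2(f(1\otimes\iota'))\bigr)+c_\ell(\tr_1f),\label{eq:c}
\end{align}
where the second identity concerns $\iota$-complexes only.

The map $p\otimes p'$ is an idempotent of $A(C\otimes C')$ with $\lambda=1$. For $\iota_K$-complexes, this uses the fact that $p$ and $p'$ commute with $\Phi$ and $\Psi$ up to homotopy. By Lemma~\ref{lem:conn} we are free to choose $q$, so we may assume that
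\[
p\otimes p'=q+e,
\]
where $e$ is an idempotent orthogonal to $q$. Then $\lambda(e)=0$.

We have $e=(p\otimes1)e(p\otimes1)$. By \eqref{eq:rules} and Lemma~\ref{lem:equivariant}, the element $\tr_2e$ lies in $pA(C)p$ and has $\lambda=0$. It is therefore nilpotent by \eqref{eq:fitting}. Likewise $\tr_1e$ is nilpotent. Now \eqref{eq:b} gives $b_\ell(e)=0$.

On the other hand, $\tr_2(p\otimes p')=\lambda(p')p=p$ and $\tr_1(p\otimes p')=p'$. Applying \eqref{eq:b} again,
\[
b_\ell(q)=b_\ell(p\otimes p')=b_\ell(p)+b_\ell(p').
\]

For $\iota$-complexes, $1\otimes\iota'$ belongs to $A(C\otimes C')$ and commutes with $p\otimes1$. So $\tr_2(e(1\otimes\iota'))$ is also an element of $pA(C)p$ with $\lambda=0$, and \eqref{eq:c} gives $c_\ell(e)=0$. Finally, $\tr_2(p\otimes p'\iota')=\lambda(p'\iota')p=p$, so $c_\ell(q)=c_\ell(p\otimes p')=c_\ell(p)+c_\ell(p')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
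Lemma~\ref{lem:additive} with $\ell=2k$ shows that $n_k \bmod 2$ is a homomorphism on $\mathfrak I$, and hence on $\Theta^3_\Z$. The same follows for $\dim HF_\conn=\sum_kk\,n_k$.

Suppose that $n_k(Y)$ is odd. Then $[Y]$ is not divisible by two, so it does not have odd order. Assume that it has order $2m$ with $m$ odd, and let $C$ be the $\iota$-complex of $\sharp^mY$. Then $C_\conn$ has an odd number of bars $\partial x=U^ky$. The dual of a connected projector is a connected projector, and $C$ is locally equivalent to $C^\vee$. Hence $C_\conn$ is homotopy equivalent to its dual. But the dual of the bar $\partial x=U^ky$ is the bar $\partial y^\vee=U^kx^\vee$, which has the opposite parity. So the even and odd bars of this length are equal in number, a contradiction.
\end{proof}

For the formula for $\Upsilon$, we need to know how the bars vary with $t$.

\begin{lem}\label{lem:continuity}
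Let $D$ be the connected complex of $CFK(K;\kk)$. Let $L_{\mathrm{ev}}(t)$ and $L_{\mathrm{odd}}(t)$ be the total lengths of the even and the odd bars of $D_t$. These functions are continuous on $[0,2]$ and vanish at both endpoints. The numbers of even bars and of odd bars, including those of length zero, do not depend on $t$.
\end{lem}
\begin{proof}
Consider the matrix of $\partial:D_{\mathrm{odd}}\to D_{\mathrm{ev}}$ in homogeneous bases. Each of its minors is homogeneous, hence a scalar multiple of a monomial in $U$ and $V$. Its rank $\rho$ is therefore unchanged by the substitution, and equals the number of even bars. Moreover, $L_{\mathrm{ev}}(t)$ is the smallest exponent of $v$ among the nonzero $\rho\times\rho$ minors. This is a minimum of finitely many affine functions of $t$. The same reasoning applies to the odd bars.

For $t=0$ or $t=2$, the complex $D_t$ is a summand of a complex homotopy equivalent to $CF^-(S^3)\otimes\Lambda$. Its homology has no torsion, so all of its bars have length zero.
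\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Parts (1) and (3) are Lemma~\ref{lem:additive}, applied to knot complexes and to $\iota_K$-complexes.

For (2), recall from \cite{OSS} that $\Upsilon_K(t)$ is the degree of the free summand of $D_t$, and that it vanishes at $t=0$ and $t=2$. Consider the sum $\sum_x(-1)^{|x|}\mathrm{gr}_t(x)$ over a homogeneous basis of $D_t$. It depends only on the graded vector space $D_t/\mm D_t$. Computing it in a basis of $D$ shows that it is an affine function of $t$.

Now compute it in a basis adapted to the bars. The free summand is even and contributes $\Upsilon_K(t)$. A bar $\partial x=v^\ell y$ contributes $(-1)^{|y|}(\ell-1)$. By Lemma~\ref{lem:continuity}, the function
\[
\Upsilon_K(t)+L_{\mathrm{ev}}(t)-L_{\mathrm{odd}}(t)
\]
is therefore affine and vanishes at both endpoints. So it is zero, which is the stated formula.
\end{proof}

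\section{Explicit computations}\label{sec:examples}

We begin with two families of $\iota$-complexes of rank three. For such a complex $C$, the rank of $C_\conn$ is one or three. If it is one, then $p\,H_*(C)$ is an $\iota$-invariant free summand of the homology, and its generator is a non-torsion class of maximal degree which is fixed by $\iota$. So $C_\conn=C$ whenever no such fixed class exists.

\begin{exmp}\label{ex:seifert}
For $i\ge1$, let $X_i$ be generated by $y$, $\iota y$ and $x=\iota x$, with $\partial x=U^i(y+\iota y)$. The non-torsion classes of maximal degree are $y$ and $\iota y$, so $X_i$ is its own connected complex. It has a single bar, of length $2i$. The rank of $1+\iota$ on $E^{2k}$ is $1$ for $k\le i$ and $0$ for $k>i$. Hence $s_k(X_i)=0$ for all $k$.
\end{exmp}

\begin{exmp}\label{ex:box}
Let $n\ge3$ be odd. By \cite{HHSZ2}, one of the two knots $\pm(2T_{2n,2n+1}\sharp-T_{2n,4n+1})$, which we call $K_n$, is $\iota_K$-locally equivalent to the complex generated by $x,a,b,c,d$ with
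\begin{gather*}
\partial a=U^nb+V^nc,\qquad\partial b=V^nd,\qquad\partial c=U^nd,\qquad \partial d=\partial x=0,\\
\iota a=a+x,\qquad\iota b=c,\qquad\iota c=b,\qquad\iota d=d,\qquad\iota x=x+(UV)^{n-1}d,
\end{gather*}
where $x$ has bidegree $(0,0)$. Let $Y_n=S^3_{+1}(K_n)$. By \cite[Theorem 1.6]{HHSZ1}, the $\iota$-complex of $Y_n$ is locally equivalent to the part of this complex in Alexander grading zero, viewed over $\F[\mathsf U]$ with $\mathsf U=UV$.

That part is generated by $x$, $a$, $d$, $b'=U^nb$ and $c'=V^nc$. Canceling $a$ against $b'+c'$ leaves the complex generated by $x,b',d$, with
\[
\partial b'=\mathsf U^nd,\qquad\iota x=x+\mathsf U^{n-1}d,\qquad\iota b'=b',\qquad\iota d=d .
\]
The involution exchanges the two non-torsion classes of maximal degree, so this is the connected complex of $Y_n$.

Since $n>1$, the involution is the identity modulo $\mathsf U$. The inclusion of the summand generated by $x$ and the projection onto it therefore commute with $\iota$ modulo $\mathsf U$, which means that $\hat h(Y_n)=0$. For the same reason, $r_k(Y_n)=0$ for all $k$. There is a single bar, of length $2n$. Hence $s_k(Y_n)=1$ for $k\le n$, and $s_k(Y_n)=0$ for $k>n$.
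\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By Lemma~\ref{lem:additive}, each $r_k \bmod 2$ and each $s_k$ is a homomorphism on $\mathfrak I$. For a given complex, the page $E^{2k}$ is one-dimensional when $k$ is large, so only finitely many $s_k$ are nonzero.

Dai and Stoffregen \cite{DS} proved that the image of $\Theta_{SF}$ in $\mathfrak I$ is generated by the complexes $X_i$ and the even grading shifts of the trivial complex. All $s_k$ vanish on these, by Example~\ref{ex:seifert}. By Example~\ref{ex:box}, the manifolds $Y_n$ lie in $\ker\hat h$ and have linearly independent images.
\end{proof}

We now turn to positive torus knots. Let $S\subset\Z_{\ge0}$ be the semigroup generated by the two parameters of such a knot, and let $g$ be its genus. Its knot Floer complex is the staircase determined by $S$ \cite{OSl}. Up to homotopy equivalence, it has even generators $y_0,\dots,y_{2g}$ and odd generators $x_0,\dots,x_{2g-1}$, with
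\[
\partial x_m=\begin{cases}y_{m+1}-Uy_m&\text{if }m\in S,\\ y_m-Vy_{m+1}&\text{if }m\notin S.\end{cases}
\]
Its homology is an ideal of $R$, hence indecomposable. So the complex is homotopy equivalent to its connected complex.

Write $t=2s$ and put
\[
f(m)=\#\bigl(S\cap[0,m)\bigr)-sm .
\]
Then $\mathrm{gr}_t(y_m)=-2f(m)$ up to an additive constant. The associated $\Lambda$-complex is thus the chain complex of the interval $[0,2g]$, filtered by the sublevel sets of $2f$. Since $f$ increases for $m\ge2g$, we may use the half-line $[0,\infty)$ instead.

Suppose that $s$ is irrational, so that the values of $f$ are distinct. Then all bars are even, and there is one bar of positive length for each local minimum $m$ of $f$ other than the global minimum. Its length is $2(f(z)-f(m))$, where $z$ is the local maximum at which the component of $m$ in the sublevel set first merges with a component containing a lower point.

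Let $I$ be the set of coprime pairs $(p,r)$ with $p\ge3$ odd and $1\le r<p/2$. For each odd $p\ge3$, fix an irrational number $\sigma_p$ with $2/p<\sigma_p<2/(p-1)$. For $(p,r)\in I$, define
\[
h_{p,r}=\chi^\Q_{t,\ell},\qquad\text{where } t=2\sigma_p\text{ and }\ell=4-2(r+1)\sigma_p>0 .
\]

\begin{lem}\label{lem:torus}
Let $(p,r),(p',r')\in I$ with $p'\le p$. Then $h_{p,r}(T_{p',p'+r'})$ equals $1$ if $(p',r')=(p,r)$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
Put $s=\sigma_p$ and $S=\langle p',p'+r'\rangle$. We will use the inequalities
\[
sr<1,\qquad s(p-1)<2,\qquad 2<sp<3 .
\]
Suppose that a pair $(m,z)$ gives a bar of length $4-2(r+1)s$, and write $\nu(L)=\#(S\cap[m,m+L))$. Since $s$ is irrational, we have $z=m+r+1$ and $\nu(r+1)=2$. As $m$ is a local minimum and $z$ is a local maximum, the two elements in question are $m$ and $m+r$. Moreover, there is an integer $L>r$ such that
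\begin{equation}\label{eq:drop}
\nu(L)<sL\qquad\text{and}\qquad f\le f(z)\text{ on }[m,m+L].
\end{equation}

First suppose that $p'<p$. Let $w$ be the largest multiple of $p'$ with $w\le p-1$. Then $w>(p-1)/2\ge r$, and $S$ contains $m+w$ and $m+w+r$. Thus $f(z+w)\ge f(z)+2-sw>f(z)$, which forces $L\le w+r$. If $L\le w$, then $\nu(L)\ge2>sL$. If $w<L\le w+r$, then $\nu(L)\ge3>sL$. Both contradict \eqref{eq:drop}, so there is no such bar.

Now suppose that $p'=p$. For $0\le b<p$ we have $\nu(b)\ge sb$, because $\nu(b)\ge1$ for $b\ge1$ and $\nu(b)\ge2$ for $b>r$. Since $S+p\subset S$, we also have $\nu(ap+b)\ge a\nu(p)+\nu(b)$. If $\nu(p)\ge3$, these inequalities contradict \eqref{eq:drop}. Hence
\[
S\cap[m,m+p)=\{m,m+r\}.
\]
For $m\ge2p$, this window meets $S$ in the three residue classes $0$, $r'$ and $2r'$ modulo $p$. So $m$ is one of $0$, $p$ and $p+r'$. The corresponding intersections are $\{0\}$, $\{p,p+r'\}$ and $\{p+r',2p\}$. Since $p-r'>p/2>r$, we must have $m=p$ and $r=r'$.

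Conversely, let $(p',r')=(p,r)$. The value $f(p)=1-sp$ is smaller than all earlier values, and $f(2p)=3-2sp$ is smaller still. The maximum of $f$ on $[p,2p]$ is attained at $p+r+1$. So the local minimum $p$ does give a bar of the required length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
For $p\ge5$, the length $\ell$ in the definition of $h_{p,r}$ is greater than $1$. By Lemma~\ref{lem:continuity}, all bars of a fixed knot are shorter than this when $t$ is small. Therefore only finitely many $h_{p,r}$ are nonzero on any given knot, and Theorem~\ref{thm:main2} gives a homomorphism
\[
h=(h_{p,r}):\mathcal C\to\bigoplus_{I}\Z .
\]
Let $G\subset\mathcal C$ be generated by the knots $T_{p,p+r}$ with $(p,r)\in I$. By Lemma~\ref{lem:torus}, the matrix of $h$ on these generators is unitriangular. So $h$ maps $G$ isomorphically onto $\bigoplus_I\Z$, and $G$ is a direct summand of $\mathcal C$.

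Let $G_0\subset G$ be the common kernel of $\Upsilon$ and all $\varphi_n$. The values of the $\varphi_n$ and the jumps of the derivative of $\Upsilon$ embed $G/G_0$ in a direct sum of copies of $\Z$. Hence $G/G_0$ is free abelian. It follows that $G_0$ is a direct summand of $\mathcal C$ and that $h|_{G_0}$ is a split injection.

It remains to show that $G_0$ has infinite rank. Let $G^{(P)}\subset G$ be spanned by the generators with $p\le P$. Feller and Krcatovich \cite{FK} proved that
\[
\Upsilon_{T_{a,b}}=\Upsilon_{T_{a,b-a}}+\Upsilon_{T_{a,a+1}}\qquad\text{for coprime }a<b .
\]
Thus $\Upsilon(G^{(P)})$ lies in the span of the functions $\Upsilon_{T_{a,a+1}}$ with $a\le P$. For an L-space knot, $\varphi_n$ counts the horizontal steps of length $n$ in the staircase \cite{DHST2}. All steps of $T_{p,p+r}$ are shorter than $p$, so $\varphi_n$ vanishes on $G^{(P)}$ for $n\ge P$. Consequently
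\[
\operatorname{rank}\bigl(G_0\cap G^{(P)}\bigr)\ge\#\{(p,r)\in I:p\le P\}-2P .
\]
For every odd $p>32$, the set $I$ contains the five pairs $(p,r)$ with $r=1,2,4,8,16$. The right-hand side is therefore at least $P/2$ minus a constant, and it tends to infinity with $P$.
\end{proof}

\begin{rem}
The knots in $G_0$ are linear combinations of torus knots, so their independence in $\mathcal C$ can also be seen from Levine--Tristram signatures. What Theorem~\ref{thm:main4} adds is that the splitting factors through the local equivalence group of knot complexes over $\Q$. That group therefore has a $\Z^\infty$ summand represented by knots on which $\Upsilon$ and all $\varphi_n$ vanish.
\end{rem}

\end{document}
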